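\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Self-improving parabolic Poincar\'e inequalities]{A short proof of self-improving parabolic Poincar\'e inequalities for systems with $p$-growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Kim and Kinnunen on self-improving parabolic Poincar\'e inequalities for systems with $p$-growth. An average of the solution is differentiated along one explicit curve of scales. This leads to a single level set estimate, which contains the Sobolev, exponential and Morrey type inequalities for all $1<p<\infty$. As a supplement, we reach the endpoint Sobolev exponent and improve the power in the exponential estimate.
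\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the parabolic system
\begin{equation}\label{eq}
u_t-\dv\mathcal A(z,\na u)=-\dv\bigl(|F|^{p-2}F\bigr)
\end{equation}
in $\Om_T=\Om\times(0,T)$, with $1<p<\infty$ and $\Om\subset\RR^n$ open. The unknown $u$ takes values in $\RR^N$. All that we require of the Carath\'eodory function $\mathcal A:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ is the growth bound
\begin{equation}\label{growth}
|\mathcal A(z,\xi)|\le L|\xi|^{p-1}
\end{equation}
for almost every $z=(x,t)\in\Om_T$ and all $\xi\in\RR^{Nn}$.

For $p\ne2$ the two sides of a Poincar\'e inequality for \eqref{eq} have different homogeneities. The usual remedy is to work in intrinsic cylinders
\[
Q=Q_\rho^\la=B_\rho(x_0)\times(t_0-\la^{2-p}\rho^2,\,t_0+\la^{2-p}\rho^2),
\]
where $\la$ is the size of the gradient in $Q$, see \cite{AM,DB,KL1,KL2}. Kim and Kinnunen \cite[Theorem 7.2]{KK} proved that the parabolic Poincar\'e inequality improves itself in such a cylinder. If $\la$ is comparable to the $L^q$ mean of $|\na u|+|F|$ over $Q$, then for $q<n+p$ they obtain
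\[
\biggl(\fint_Q\frac{|u-u_Q|^{q^*}}{\rho^{q^*}}\,dz\biggr)^{\frac1{q^*}}
\le c\biggl(\fint_Q(|\na u|+|F|)^q\,dz\biggr)^{\frac1q},
\qquad q^*<q^\sharp=\frac{q(n+2)}{n+p-q}.
\]
For $q=n+p$ they obtain exponential integrability, and for $q>n+p$ a supremum bound. The precise assumptions are recalled in Remark \ref{rem_KK}. Their proof telescopes the Poincar\'e inequality along chains made of two kinds of intrinsic cylinders. The chains depend on the level set under consideration and are constructed differently for $p>2$ and $p<2$. A Vitali covering argument is used when $q<n+p$, and the strong maximal function when $q=n+p$.

Our purpose is to give a simpler proof of this result, see Theorem \ref{main}. The idea is as follows. After scaling we have $\rho=\la=1$. In a subcylinder of radius $r$ and height $\tau$, the $L^q$ mean of the gradient is at most of order $\mu=(r^n\tau)^{-1/q}$. We ask that the subcylinder be intrinsic for this worst possible value, that is, $\tau=\mu^{2-p}r^2$. This forces
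\begin{equation}\label{exponents}
\mu=r^{-\kappa}\quad\text{and}\quad\tau=r^\theta,
\qquad\text{where}\quad
\kappa=\frac{n+2}{q+2-p},\quad\theta=2+(p-2)\kappa.
\end{equation}
The curve $\tau=r^\theta$ does not depend on the solution, the point or the level. Along it, an average of the solution has derivative of order $r^{-\kappa}$, and the three cases of the theorem are $\kappa>1$, $\kappa=1$ and $\kappa<1$. The difference between the solution and its average is handled by Chebyshev's inequality in $L^1$. No chain of cylinders, covering lemma, maximal function or previously known Poincar\'e inequality is needed, and the cases $p>2$ and $p<2$ are treated together.

Several ingredients come from earlier work. For $p=2$ the result belongs to the general theory of self-improvement in \cite{HK,HKST}. Diening, Lee and Ok \cite{DLO} proved Sobolev--Poincar\'e inequalities for $u_t=\dv H$, with $\na u$ and $H$ in the same weighted Lebesgue space, by combining the Poincar\'e inequality of \cite{DSSV} with a caloric Riesz potential. Averaging over segments in a convex set is the classical device behind Sobolev's integral representation. Moving the divergence onto a spatial cutoff function is standard, see \cite{GS}, and separating small scales from large ones is in the spirit of Hedberg \cite{H}. Integration along parabolic and kinetic trajectories is developed in \cite{DMNZ,NZ}.

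The closest method is that of Dietert, Niebel and Zacher \cite{DNZ}. They prove a kinetic Gagliardo--Nirenberg inequality in the whole space by adapting the scaling exponent of the trajectories to the two different Lebesgue exponents of the gradient and the flux. They then apply the weak Young inequality, which requires the target exponent to exceed both of these. In our setting that requirement would read $q>(n+1)(2-p)$, or $\theta>1$, and it excludes part of the range in \cite{KK}. We avoid it by following the curve only at large scales.

The proof of Theorem \ref{main} occupies Sections \ref{sec_prel}--\ref{sec_main}. Section \ref{sec_end} is a supplement, which is not needed for that proof. There we show that $q^*=q^\sharp$ is admissible when $q>\max\{1,p-1\}$, and that the exponential estimate holds with the power $\frac{n+2}{n+1}$ for every $p$, see Theorem \ref{endpoint}.

\section{Preliminaries}\label{sec_prel}

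We write $f_E=\fint_Ef$ for the mean value of $f$ over $E$. Vectors and matrices carry the Euclidean norm. The letter $c$ stands for a positive constant that may change from one occurrence to the next.

\begin{definition}\label{def_sol}
Let $\max\{1,p-1\}\le q<\infty$ and $|F|\in L^q_{\loc}(\Om_T)$. We call $u\in L^q_{\loc}(0,T;W^{1,q}_{\loc}(\Om;\RR^N))$ a solution to \eqref{eq} if
\[
\int_{\Om_T}\bigl(-u\cdot\psi_t+\mathcal A(z,\na u)\cdot\na\psi\bigr)\,dz=\int_{\Om_T}|F|^{p-2}F\cdot\na\psi\,dz
\]
for all $\psi\in C_0^\infty(\Om_T;\RR^N)$. Very weak solutions, for which $q<p$, are included.
\end{definition}

Let $B=B_1(0)$, $I=(-1,1)$ and $Q_1=B\times I$. For $z=(x,t)$ and $(y,s)$ in $Q_1$ and $0\le r,\tau\le1$, the point
\begin{equation}\label{zeta}
\zeta=\bigl((1-r)x+ry,\ (1-\tau)t+\tau s\bigr)
\end{equation}
lies in $Q_1$ by convexity. For a Borel function $f\ge0$ on $Q_1$ we define
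\[
A_{r,\tau}f(z)=\fint_{Q_1}f(\zeta)\,dy\,ds.
\]

\begin{lemma}\label{lem_av}
We have
\begin{align}
A_{r,\tau}f(z)&\le(r^n\tau)^{-1}f_{Q_1}&&\text{for $0<r,\tau\le1$ and $z\in Q_1$},\label{av_sup}\\
\int_{Q_1}A_{r,\tau}f\,dz&\le2^{n+1}\int_{Q_1}f\,dz&&\text{for $0\le r,\tau\le1$}.\label{av_one}
\end{align}
\end{lemma}

\begin{proof}
The affine map $(y,s)\mapsto\zeta$ takes $Q_1$ into itself and has Jacobian $r^n\tau$. This gives \eqref{av_sup}. One of the variables $x,y$ has a coefficient at least $\frac12$ in \eqref{zeta}, and so does one of $t,s$. Integrating first in these two variables, we have a Jacobian at least $2^{-n-1}$, and \eqref{av_one} follows.
\end{proof}

\section{A level set estimate for systems with $p$-growth}\label{sec_level}

In this section $q\ge\max\{1,p-1\}$, and $v$ and $H$ are smooth functions in a neighbourhood of $\overline{Q_1}$, with values in $\RR^N$ and $\RR^{Nn}$. We assume that
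\begin{equation}\label{smooth}
v_t=\dv H\quad\text{and}\quad\fint_{Q_1}g^q\,dz\le K^q,
\qquad\text{where}\quad g=|\na v|+|H|^{\frac1{p-1}}.
\end{equation}
Constants depend only on $n,p,q$ and $K$. Fix $\varphi\in C_0^\infty(B)$ with $\varphi_B=1$ and, with $\zeta$ as in \eqref{zeta}, let
\[
V_z(r,\tau)=\fint_{Q_1}v(\zeta)\varphi(y)\,dy\,ds.
\]
Then $V_z(0,0)=v(z)$, while $V_z(1,1)$ does not depend on $z$.

\begin{lemma}\label{lem_der}
For $z\in Q_1$, $0<r\le1$ and $0\le\tau\le1$ we have
\begin{equation}\label{der}
|\partial_rV_z(r,\tau)|\le cA_{r,\tau}g(z),
\qquad
|\partial_\tau V_z(r,\tau)|\le\frac crA_{r,\tau}(g^{p-1})(z)
\end{equation}
and
\begin{equation}\label{small}
|v(z)-V_z(r,\tau)|\le c\int_0^rA_{\sigma,0}g(z)\,d\sigma+\frac cr\int_0^\tau A_{r,\sigma}(g^{p-1})(z)\,d\sigma.
\end{equation}
Moreover, $|V_z(1,1)-v_{Q_1}|\le c$.
\end{lemma}

\begin{proof}
We differentiate under the integral sign. Since $v_t(\zeta)=r^{-1}\dv_y[H(\zeta)]$, an integration by parts in $y$ can be made in the second derivative below, and we obtain
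\begin{align*}
\partial_rV_z&=\fint_{Q_1}\na v(\zeta)(y-x)\,\varphi(y)\,dy\,ds,\\
\partial_\tau V_z&=-\frac1r\fint_{Q_1}(s-t)H(\zeta)\na\varphi(y)\,dy\,ds.
\end{align*}
This proves \eqref{der}. Integrating from $(0,0)$ to $(r,0)$ and then to $(r,\tau)$ gives \eqref{small}. Finally, we take $r=\tau=1$ in \eqref{small} and average over $z$. By \eqref{av_one} and H\"older's inequality, $|V_z(1,1)-v_{Q_1}|\le c\,(g+g^{p-1})_{Q_1}\le c$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lem_level}
Assume in addition that $q\ge\frac{n(2-p)}2$. Let $\kappa$ be as in \eqref{exponents} and
\[
\Phi(r)=r^{1-\kappa}+\int_r^1\sigma^{-\kappa}\,d\sigma.
\]
Then for every $0<r\le1$ we have
\begin{equation}\label{level}
\bigl|\{z\in Q_1:|v(z)-v_{Q_1}|>c\,\Phi(r)\}\bigr|\le c\,r^{\kappa q}.
\end{equation}
\end{lemma}

\begin{proof}
The exponents in \eqref{exponents} satisfy
\[
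\kappa>0,\qquad\theta=\frac{2q+n(p-2)}{q+2-p}\ge0\qquad\text{and}\qquad n+\theta=\kappa q.
\]
In particular, $\sigma^\theta\le1$ for $0<\sigma\le1$, and $\Phi(r)\ge r+(1-r)=1$.

\textit{Large scales.} By \eqref{av_sup} we have $A_{\sigma,\sigma^\theta}(g^q)\le K^q\sigma^{-\kappa q}$. Hence \eqref{der} and H\"older's inequality give
\[
\Bigl|\frac d{d\sigma}V_z(\sigma,\sigma^\theta)\Bigr|
\le c\sigma^{-\kappa}+c\sigma^{\theta-2}\sigma^{-(p-1)\kappa}=2c\sigma^{-\kappa}.
\]
We integrate over $r\le\sigma\le1$ and use $|V_z(1,1)-v_{Q_1}|\le c$ to get
\begin{equation}\label{large}
|V_z(r,r^\theta)-v_{Q_1}|\le c\,\Phi(r)\quad\text{for every }z\in Q_1.
\end{equation}

\textit{Small scales.} Let $\mu=r^{-\kappa}$ and $h=(g/\mu)^q$. Since $q\ge\max\{1,p-1\}$,
\begin{equation}\label{h}
g\le\mu(1+h)\quad\text{and}\quad g^{p-1}\le\mu^{p-1}(1+h).
\end{equation}
We insert this in \eqref{small} with $\tau=r^\theta$. As $r\mu=r^{\theta-1}\mu^{p-1}=r^{1-\kappa}$, the result is
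\[
|v(z)-V_z(r,r^\theta)|\le cr^{1-\kappa}\bigl(2+E(z)\bigr),
\qquad
E=\fint_0^rA_{\sigma,0}h\,d\sigma+\fint_0^{r^\theta}A_{r,\sigma}h\,d\sigma.
\]
Together with \eqref{large}, this shows that $|v-v_{Q_1}|\le c\,\Phi(r)$ wherever $E\le1$. By Chebyshev's inequality and \eqref{av_one},
\begin{equation}\label{level_h}
\bigl|\{z\in Q_1:|v(z)-v_{Q_1}|>c\,\Phi(r)\}\bigr|\le\int_{Q_1}E\,dz\le2^{n+2}\int_{Q_1}h\,dz.
\end{equation}
The last integral is at most $c\mu^{-q}=cr^{\kappa q}$.
\end{proof}

\section{Self-improving properties of systems with $p$-growth}\label{sec_main}

We are ready for the main result.

\begin{theorem}\label{main}
Let $1<p<\infty$, $\max\bigl\{1,p-1,\frac{n(2-p)}2\bigr\}\le q<\infty$ and $\la>0$. Let $u$ be a solution to \eqref{eq} in the sense of Definition \ref{def_sol}, and let $Q=Q_\rho^\la\Subset\Om_T$ be a cylinder such that
\begin{equation}\label{sub}
\biggl(\fint_Q(|\na u|+|F|)^q\,dz\biggr)^{\frac1q}\le\la.
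\end{equation}
\begin{itemize}
\item[(i)] If $q<n+p$ and $1\le q^*<q^\sharp=\frac{q(n+2)}{n+p-q}$, then, with $c=c(n,p,q,q^*,L)$,
\[
\biggl(\fint_Q\frac{|u-u_Q|^{q^*}}{\rho^{q^*}}\,dz\biggr)^{\frac1{q^*}}\le c\la.
\]
\item[(ii)] If $q=n+p$, then, with $c=c(n,p,L)$,
\[
\fint_Q\exp\biggl(\frac{|u-u_Q|}{c\la\rho}\biggr)\,dz\le c.
\]
\item[(iii)] If $q>n+p$, then, with $c=c(n,p,q,L)$,
\[
\esssup_Q\frac{|u-u_Q|}{\rho}\le c\la.
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Step 1: Scaling and mollification.} Let
\[
v(y,s)=\frac{u(x,t)}{\la\rho},
\qquad
H(y,s)=\la^{1-p}\bigl(\mathcal A(\cdot,\na u)-|F|^{p-2}F\bigr)(x,t),
\]
where $(x,t)=(x_0+\rho y,t_0+\la^{2-p}\rho^2s)$. Then $v_s=\dv H$ in the sense of distributions in a neighbourhood of $\overline{Q_1}$. By \eqref{growth} and \eqref{sub},
\[
\fint_{Q_1}|\na v|^q\,dz\le1
\quad\text{and}\quad
\fint_{Q_1}|H|^{\frac q{p-1}}\,dz\le(L+1)^{\frac q{p-1}}.
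\]
The space-time mollifications $v_\varepsilon$ and $H_\varepsilon$ satisfy the same equation classically. As $\varepsilon\to0$, we have $v_\varepsilon\to v$ and $\na v_\varepsilon\to\na v$ in $L^q(Q_1)$, and $H_\varepsilon\to H$ in $L^{q/(p-1)}(Q_1)$, because both exponents are finite and at least one. Thus \eqref{smooth} holds for $v_\varepsilon$ and $H_\varepsilon$ with $K=2+(L+1)^{1/(p-1)}$ when $\varepsilon$ is small. All three claims pass to the limit along an almost everywhere convergent subsequence, by Fatou's lemma in (i) and (ii). It is therefore enough to prove them, with $\la=\rho=1$ and $Q=Q_1$, for a smooth function $v$ satisfying \eqref{smooth}.

\textit{Step 2: Conclusion.} We apply Lemma \ref{lem_level} to $w=|v-v_{Q_1}|$, noting that $\kappa-1=\frac{n+p-q}{q+2-p}$. All level sets are taken in $Q_1$.

(i) Here $\kappa>1$, so that $\Phi(r)\le cr^{1-\kappa}$, and $\frac{\kappa q}{\kappa-1}=q^\sharp$. With $\La=r^{1-\kappa}$, estimate \eqref{level} gives
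\[
|\{w>c\La\}|\le c\La^{-q^\sharp}\quad\text{for all }\La\ge1.
\]
We multiply by $\La^{q^*-1}$ and integrate in $\La$ to obtain $\int_{Q_1}w^{q^*}\,dz\le c$.

(ii) Here $\kappa=1$ and $\Phi(r)=1+\log\frac1r$. With $\La=\Phi(r)$, estimate \eqref{level} gives
\[
|\{w>c\La\}|\le ce^{-q\La}\quad\text{for all }\La\ge1.
\]
Since $q>1$, we may multiply by $e^\La$ and integrate in $\La$ to obtain $\int_{Q_1}e^{w/c}\,dz\le c$.

(iii) Here $\kappa<1$ and $\Phi(r)\le1+\frac1{1-\kappa}$. Letting $r\to0$ in \eqref{level}, we find that $w\le c$ almost everywhere.
\end{proof}

\begin{remark}\label{rem_KK}
Theorem \ref{main} contains \cite[Theorem 7.2]{KK}. There it is also assumed that $\la\ge1$ and that the left-hand side of \eqref{sub} is at least $\gamma^{-1}\la$. Under this assumption we may replace $\la$ in (i)--(iii) by the left-hand side of \eqref{sub}, at the cost of a factor $\gamma$ in the constants. This is the form in which the estimates appear in \cite{KK}.

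Part (i) is stated there for $p-1\le q<n+p$ if $p>2$, and for $\max\{1,\frac{n(2-p)}2\}<q<n+p$ if $p<2$. Both ranges are covered above. The condition $q\ge\frac{n(2-p)}2$ is automatic in (ii) and (iii). For $p>2$, part (ii) is stated there with the argument of the exponential raised to the power $\frac{n+2}{n+p}<1$. That version follows from ours, since $\xi^{\frac{n+2}{n+p}}\le1+\xi$ for $\xi\ge0$.
\end{remark}

\section{Endpoint estimates}\label{sec_end}

Small changes in the proof of Lemma \ref{lem_level} give more than is claimed in \cite{KK}. In (i) below we truncate $g$, as in the Marcinkiewicz interpolation theorem. In (ii) we correct the curve by a logarithm.

\begin{theorem}\label{endpoint}
Let the assumptions of Theorem \ref{main} hold.
\begin{itemize}
\item[(i)] If $\max\{1,p-1\}<q<n+p$, then Theorem \ref{main}\,(i) holds with $q^*=q^\sharp$.
\item[(ii)] If $q=n+p$, then, with $c=c(n,p,L)$,
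\[
\fint_Q\exp\Biggl(\biggl(\frac{|u-u_Q|}{c\la\rho}\biggr)^{\frac{n+2}{n+1}}\Biggr)\,dz\le c.
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Step 1 in the proof of Theorem \ref{main}, we may work in the setting of Section \ref{sec_level}. Again let $w=|v-v_{Q_1}|$.

(i) Let $a=\max\{1,p-1\}$. The function $h=(g/\mu)^a1_{\{g>\mu\}}$ also satisfies \eqref{h}, and hence \eqref{level_h}. Since $\Phi(r)\le cr^{1-\kappa}=c\mu^{q/q^\sharp}$, we get
\[
\bigl|\{w>c\mu^{q/q^\sharp}\}\bigr|\le c\mu^{-a}\int_{\{g>\mu\}}g^a\,dz\quad\text{for all }\mu\ge1.
\]
We multiply by $\mu^{q-1}$ and integrate in $\mu$. As $q>a$, Fubini's theorem gives
\[
\int_{Q_1}w^{q^\sharp}\,dz\le c+c\int_{Q_1}g^q\,dz\le c.
\]

(ii) Let
\[
\ell(\sigma)=1+\log\frac1\sigma,\qquad b=\frac{p-2}{n+2},\qquad\tau(\sigma)=\sigma^p\ell(\sigma)^b.
\]
Since $|b|<p$, the derivative $\tau'=\sigma^{p-1}\ell^b(p-b/\ell)$ is comparable to $\sigma^{p-1}\ell^b$, and $\tau$ is an increasing bijection of $(0,1]$ onto itself. Fix $z=(x,t)\in Q_1$ and write $A_\sigma f=A_{\sigma,\tau(\sigma)}f(z)$. We claim that, for $1<m<\infty$ and $f\ge0$,
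\begin{equation}\label{hardy}
\int_0^1(A_\sigma f)^m\,\sigma^n\tau'(\sigma)\,d\sigma\le c(n,m)\int_{Q_1}f^m\,dz.
\end{equation}
To see this, let $\tilde f(s)=\|f(\cdot,s)\|_{L^m(B)}$. H\"older's inequality in $y$ gives
\[
\sigma^{\frac nm}A_\sigma f\le c\int_I\tilde f\bigl(t+\tau(\sigma)(s-t)\bigr)\,ds.
\]
We take $\tau$ as the new variable of integration and use Minkowski's inequality, as in the usual proof of Hardy's inequality. This bounds the $m$th root of the left-hand side of \eqref{hardy} by $c\|\tilde f\|_{L^m(I)}\int_I|s-t|^{-1/m}\,ds$, which proves the claim.

Next we use H\"older's inequality for the measure $\sigma^n\tau'(\sigma)\,d\sigma$, together with \eqref{hardy}. The choices $(f,m)=(g,q)$ and $(f,m)=(g^{p-1},\frac q{p-1})$ give
\begin{align*}
\int_r^1A_\sigma g\,d\sigma
&\le c\biggl(\int_r^1(\sigma^n\tau')^{-\frac1{q-1}}\,d\sigma\biggr)^{\frac{q-1}q}
\le c\biggl(\int_r^1\ell^{-\frac b{q-1}}\,\frac{d\sigma}\sigma\biggr)^{\frac{q-1}q},\\
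\int_r^1A_\sigma(g^{p-1})\frac{\tau'}\sigma\,d\sigma
&\le c\biggl(\int_r^1\sigma^{-p}\tau'\,d\sigma\biggr)^{\frac{n+1}q}
\le c\biggl(\int_r^1\ell^{b}\,\frac{d\sigma}\sigma\biggr)^{\frac{n+1}q}.
\end{align*}
Since $1+b=\frac q{n+2}$, both right-hand sides are at most $c\,\ell(r)^{\frac{n+1}{n+2}}$. Integrating \eqref{der} along the curve and using $|V_z(1,1)-v_{Q_1}|\le c$, we conclude that
\[
|V_z(r,\tau(r))-v_{Q_1}|\le c\,\ell(r)^{\frac{n+1}{n+2}}\quad\text{for all $z\in Q_1$ and $0<r\le1$}.
\]
On the other hand, \eqref{small} and \eqref{av_one} give
\[
\int_{Q_1}|v(z)-V_z(r,\tau(r))|\,dz\le c\Bigl(r+\frac{\tau(r)}r\Bigr)\le cr^\delta,
\qquad\delta=\min\Bigl\{1,\frac{p-1}2\Bigr\}.
\]
With $\La=\ell(r)$, Chebyshev's inequality now yields
\[
\bigl|\{w>c\La^{\frac{n+1}{n+2}}\}\bigr|\le ce^{-\delta\La}\quad\text{for all }\La\ge1.
\]
The claim follows by multiplying by $e^{\delta\La/2}$ and integrating in $\La$.
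\end{proof}

\begin{remark}
For $p=2$ the cylinder $Q_\rho^\la$ is independent of $\la$, so we may let $\la$ decrease to the left-hand side of \eqref{sub}. Theorem \ref{main}\,(i),\,(iii) and Theorem \ref{endpoint}\,(ii) then give the result for systems with $2$-growth in \cite[Theorem 4.1]{KK}, for every $1\le q<\infty$ and every cylinder $Q\Subset\Om_T$.
\end{remark}

\end{document}
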